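# Exact power-law singularities of the geometric phase and geometric entanglement in a Rydberg atom chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has indicated that the derivatives of the geometric phase (GP) and the geometric entanglement (GE) diverge logarithmically at the $Z_3$ transition of Rydberg chains. We show that the divergences at the Potts point are power laws, and we calculate their amplitudes. For the blockaded chain we prove that the peak of the GP derivative grows at least as $L^{1/5}$, which excludes a logarithm. Along the integrable line through the transition we obtain the fidelity per site with uniform product states in closed form. The resulting entanglement density has a singularity with exponent $5/6$ and amplitude ratio $\sqrt3$. The analyticity property usually assumed in such calculations is proved. On a segment of the line we also prove that the formula equals the unrestricted GE. At the transition, conformal field theory and duality give the singularity of the unrestricted GE with no free parameter, the growth laws $L^{2/5}$ and $L^{1/5}$ for the GP and GE derivatives, and a universal relation between them.

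---

Chains of Rydberg atoms form crystals of period two and three, and the melting of these crystals can be followed in the laboratory [1]. The period-two transition is of Ising type. The boundary of the period-three phase contains a three-state Potts point, and in the blockade limit an integrable line passes through this point [2].

The GP and the GE are established probes of such transitions. Their critical behavior is known exactly for the free-fermion $XY$ chain, where both derivatives diverge logarithmically [3,4] and the two quantities admit a joint description [5]. Wang [6] computed both for Rydberg chains with the density matrix renormalization group. That work fitted the peak derivatives to $\ln L$ at the $Z_2$ and $Z_3$ transitions and based its data collapse on this form. More generally, Orús and Wei [7] proposed that the singular part of the GE density scales as $(b+b'\ln\xi)/\xi$, where $\xi$ is the correlation length and the coefficients are undetermined. Stéphan, Misguich and Alet [8] identified the closest product state with a boundary condition in imaginary time.

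In this work we treat the interacting $Z_3$ transition analytically. Theorem 1 rules out logarithmic scaling of the GP. Theorem 2 gives the entanglement with respect to uniform product states in both phases, and Theorem 3 gives a range in which these states are globally optimal. The results for the unrestricted GE at the transition use the scaling hypothesis in addition, and we keep them separate from the theorems.

We build on Baxter's hard-hexagon solution, which contains the bulk free energy and density used below [9,10]. Surface free energies of the related height models have been calculated under analyticity assumptions [11,12], and Ref. [12] obtains the surface exponent $5/6$ on the ordered side in this way. We need the amplitudes on both sides, for the particular boundary defined by a product state. We derive them from the transfer-matrix functional equation of Refs. [13,14], without assuming analyticity.

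Section I introduces the model. Sections II and III treat the GP and the GE on the lattice. Section IV develops the scaling theory, Sec. V relates the two quantities, and Sec. VI concludes. The longer proofs are in the appendices.

## I. Hamiltonian of the blockaded chain

We make the nearest-neighbor blockade strict and keep the next-nearest-neighbor repulsion. In units of the Rabi coupling,

$$
H=\sum_{i=1}^L\left(-\sigma^x_i-\delta\,n_i+V n_in_{i+2}\right),\qquad n_in_{i+1}=0. \tag{1}
$$

The sign of the first term can be changed by single-site rotations, which affect neither the GP nor the GE. The ground state $|\psi\rangle$ is unique and has positive components. Unless stated otherwise, the chain is a ring of even length.

The integrable line is $\delta=V-1/V$, $V>0$ [2]. To parametrize it, set $\lambda=\pi/5$ and, for $-1<p<1$,

$$
\vartheta(u)=\sin u\prod_{n\ge1}(1-2p^n\cos2u+p^{2n}),\qquad \vartheta_k=\vartheta(k\lambda),\qquad V=(\vartheta_2/\vartheta_1)^{5/2}. \tag{2}
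$$

The chain is disordered for $p<0$ and $Z_3$ ordered for $p>0$. The Potts point $(\delta_c,V_c)$ is at $p=0$, with $V_c=[(1+\sqrt5)/2]^{5/2}$. Near it, $V^2=V_c^2[1+5\sqrt5\,p+O(p^2)]$. We write $\ell=\ln(1/|p|)$.

All weights are built from the even elliptic function

$$
g(u)=\frac{\vartheta_1}{\vartheta_2}\frac{\vartheta(2\lambda+u)\vartheta(2\lambda-u)}{\vartheta(u)^2}
=1+\frac{\vartheta_2}{\vartheta_1}\frac{\vartheta(\lambda+u)\vartheta(\lambda-u)}{\vartheta(u)^2}. \tag{3}
$$

Define $t=Vg(u+2\lambda)$, $a=g(u)$, $b=g(u-\lambda)$ and $r=1-t/V$. The two forms of Eq. (3) give

$$
r=t^2ab,\qquad r(u)\,r(u+\lambda)=1-1/g(u). \tag{4}
$$

Baxter's commuting transfer matrices [9,10] act on blockaded configurations as

$$
\langle\sigma|T(u)|\sigma'\rangle=\prod_i(1-\sigma_i\sigma'_i)\,t^{\sigma_i+\sigma'_i}\,a^{\sigma_i\sigma'_{i+1}}\,b^{\sigma_{i+1}\sigma'_i}. \tag{5}
$$

As $u$ goes from $0$ to $-\lambda$, $t$ goes from $0$ to $V$. Near $u=0$, $T$ is a one-site shift times $1-tH+O(t^2)$. At $u=-\lambda$ we have $a=1$ and $b=0$, which is the hard-hexagon gas with fugacity $V^2$. For $-\lambda\le u<0$, the state $|\psi\rangle$ is therefore the left and right Perron vector of $T(u)$. We call its eigenvalue $\Lambda(u)$.

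The limit $\kappa(u)=\lim_L\Lambda(u)^{1/L}$ is Baxter's partition function per site. Appendix A obtains it in the form

$$
\ln\kappa(u)=\ln r(u)+\frac12\sum_{n\in\mathbb Z}\ln\frac{\cosh(5n\ell/3)-\cos(\gamma_n+\theta)}{\cosh(5n\ell/3)-\cos(\gamma_n-\theta)},\qquad \theta=-\frac{10u}{3}. \tag{6}
$$

Here $\gamma_n=2\pi/3$ if $p^n>0$ and $\gamma_n=\pi/3$ otherwise. At $u=-\lambda$ the formula is understood as a limit. Separating the terms with $n\ne0$ gives

$$
\ln\kappa(u)=(\text{analytic in }p)+2\sqrt3\,\sin\theta\,|p|^{5/3}+O(|p|^{10/3}). \tag{7}
$$

On each side of $p=0$ the singular part is a convergent series in $|p|^{5/3}$, so it can be differentiated term by term.

## II. Geometric phase of the chain

We use the loop of Ref. [6], $|\psi(s)\rangle=\prod_je^{-i\pi s\sigma_j^z}|\psi\rangle$ with $0\le s\le1$ and $\sigma^z=2n-1$. Its Berry connection is the constant $\pi\sum_j\langle\sigma_j^z\rangle$. Let $\rho$ be the Rydberg density, $E_0$ the ground-state energy, and $F_L(\delta,V)=-E_0/L$. The GP density and its detuning derivative are

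$$
\phi_B=\pi(2\rho-1),\qquad \phi_B'=2\pi\,\partial_\delta^2F_L. \tag{8}
$$

These identities hold for any range of interaction. They show that $\phi_B'$ is the analogue of a specific heat.

On the integrable line, $\rho=L^{-1}d\ln\Lambda(-\lambda)/d\ln V^2$. Since $\ln\Lambda(-\lambda)$ is convex in $\ln V^2$, the derivative commutes with $L\to\infty$. Equation (6) then reproduces Baxter's density,

$$
\rho=\rho_c+\frac{\operatorname{sgn}(p)}{\sqrt5}|p|^{2/3}+O(p),\qquad \rho_c=\frac{5-\sqrt5}{10}. \tag{9}
$$

The critical GP density is thus $\phi_{B,c}=-\pi/\sqrt5$.

Let $F=\lim F_L$, and let $f(V)$ be its restriction to the line. The standard Trotter limit [2,15] gives $f=\partial_t\ln\kappa|_{t=0}$. At $p=u=0$ we have $d\theta/dt=5^{5/4}/3$, which is the velocity $v_s$ of the critical chain. Hence

$$
f=(\text{analytic in }p)+K|p|^{5/3}[1+O(p)],\qquad K=2\sqrt3\,v_s. \tag{10}
$$

Experiments and simulations vary $\delta$ at fixed $V$, which leaves the integrable line. Convexity nevertheless controls this direction.

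**Theorem 1.** *Fix $V=V_c$, and put $h=\delta-\delta_c$ and $\mu=3/(5\sqrt5K)$. As $h\to0$,*

$$
F(\delta_c+h,V_c)\ge F(\delta_c,V_c)+\rho_ch+K|\mu h|^{5/3}-O(h^2). \tag{11}
$$

*Moreover, there are $c_1,c_2>0$ such that all sufficiently long open or periodic chains satisfy*

$$
\max_{|h|\le c_1L^{-3/5}}\phi_B'\ \ge\ c_2L^{1/5}. \tag{12}
$$

*Proof.* The functions $F_L$ and $F$ are convex. At a point $(\delta(V),V)$ of the line, any limit point $(\rho,\eta)$ of the bounded gradients of $F_L$ is a subgradient of $F$. Since $f$ is differentiable, $df/dV=\rho\,d\delta/dV+\eta$. The supporting plane at this point gives

$$
\begin{aligned}
F(\delta_c+h,V_c)&\ge f(V)+\rho\,[\delta_c+h-\delta(V)]+\eta\,(V_c-V)\\
&=f(V)+\frac{df}{dV}(V_c-V)+\rho h+O(p^2)\\
&=f(V_c)-\tfrac23K|p|^{5/3}+\rho_ch+\frac{h\operatorname{sgn}(p)}{\sqrt5}|p|^{2/3}+O(p^2+|hp|).
\end{aligned}
$$

The choice $p=\mu h$ proves Eq. (11).

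Cutting a chain, or joining two chains through an empty site, changes the energy by a bounded amount. Thus $|F_L-F|\le C_0/L$ near the Potts point. Adding Eq. (11) for $h$ and $-h$ gives

$$
h^2\max_{|\delta-\delta_c|\le|h|}\partial_\delta^2F_L\ \ge\ 2K|\mu h|^{5/3}-O(h^2)-4C_0/L .
$$

Take $h=c_1L^{-3/5}$ with $c_1$ large, and use Eq. (8). ∎

## III. Multipartite entanglement of the chain

The GE density is $\mathcal E=-L^{-1}\log_2\max_\Phi|\langle\Phi|\psi\rangle|^2$, where $\Phi$ runs over all product states. We begin with the uniform states

$$
|t\rangle=(1+t^2)^{-L/2}\bigotimes_i\big(|0\rangle+t|1\rangle\big).
$$

Let $|\mathbf 0\rangle$ be the empty chain and $|Z_2\rangle=|1010\cdots\rangle$. Equation (5) shows that

$$
T(u)|\mathbf 0\rangle=\sum_\sigma t^{\sum_i\sigma_i}|\sigma\rangle,\qquad T(-\lambda)|Z_2\rangle=V^{L/2}|\mathbf 0\rangle, \tag{13}
$$

and the same holds for the transposes. The tilt of a uniform product state is therefore a spectral parameter. For every even $L$,

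$$
\langle t|\psi\rangle=\frac{\Lambda(u)\,\Lambda(-\lambda)}{[V(1+t^2)]^{L/2}}\,\langle Z_2|\psi\rangle. \tag{14}
$$

To take the thermodynamic limit, let $Q=T(-\lambda)T(-\lambda)^{\mathsf T}/\Lambda(-\lambda)^2$. Its powers $Q^m$ converge to $|\psi\rangle\langle\psi|$. We define the logarithmic fidelity per site and the uniform GE density by

$$
\mathcal F(t)=\lim_{m\to\infty}\lim_{L\to\infty}\frac1L\ln\langle t|Q^m|t\rangle,\qquad \mathcal E_{\rm u}=-\frac1{\ln2}\max_t\mathcal F(t). \tag{15}
$$

The length is sent to infinity first, as in the imaginary-time preparation of an infinite chain.

It suffices to consider $0\le t\le V$. Indeed, apart from normalization, $\langle t|Q^m|t\rangle$ is a hard-hexagon partition function with fugacity $Vt$ on its two edge rows. Their density is at most $Vt/(1+Vt)$. For $t>V$ this is less than $t^2/(1+t^2)$, so the overlap decreases with $t$.

**Theorem 2.** *For every $p\ne0$ and $t=t(u)$ with $-\lambda\le u\le0$,*

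$$
\mathcal F(t)=\ln\frac{\kappa(u)^2\,\kappa(-\lambda)^2}{V(1+t^2)}+\Sigma(p), \tag{16}
$$

*where*

$$
\Sigma(p)=-\frac12\int_{-\infty}^\infty\mathcal K(s)\ln[1-g(2is)]\,ds,\qquad \mathcal K(s)=\frac{10}{\sqrt3\,\pi}\frac{\sinh(20s/3)}{\sinh 10s}. \tag{17}
$$

*The density $\mathcal E_{\rm u}$ has a limit $\mathcal E_{{\rm u},c}$ at $p=0$, and*

$$
(\mathcal E_{\rm u}-\mathcal E_{{\rm u},c})\ln2=
\begin{cases}-2\sqrt3\,|p|^{5/6}+O(p),&p<0,\\[2pt] 6\,p^{5/6}+O(p),&p>0.\end{cases} \tag{18}
$$

*Proof.* The matrix $T(-\lambda)$ differs from its transpose by a shift, which acts trivially on uniform states. By Eq. (13),

$$
\langle t|Q^m|t\rangle=\frac{\langle Z_2|T(u)^2\,T(-\lambda)^{2m+2}|Z_2\rangle}{[V(1+t^2)]^{L}\,\Lambda(-\lambda)^{2m}} .
$$

Appendix A proves that, for these $M=2m+4$ rows,

$$
\lim_{L\to\infty}\frac1L\ln\langle Z_2|\prod_{j=1}^MT(u_j)|Z_2\rangle=\sum_j\ln\kappa(u_j)+\Sigma(p)+o(1) \tag{19}
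$$

as $M\to\infty$. For $u=0$ the two rows $T(u)$ are simply omitted. This gives Eq. (16).

By Eq. (7), the first term of Eq. (16) is Lipschitz in $p$, uniformly in $u$. Its maximum over $u$ therefore changes by $O(p)$. To expand $\Sigma$, put $\varsigma=\operatorname{sgn}p$ and insert the product (2) into Eq. (3):

$$
1-g(2is)=V^{2/5}\prod_{n\in\mathbb Z}\frac{\cosh(4s-n\ell)-\varsigma^n\cos2\lambda}{\cosh(4s-n\ell)-\varsigma^n}.
$$

The prefactor and the factor $n=0$ contribute a constant plus $O(p)$. The factors with $|n|\ge2$ contribute $O(|p|^{5/3})$. The factors $n=\pm1$ contribute equally.

For $n=1$ we may replace $\mathcal K(s)$ by its tail $10e^{-10s/3}/(\sqrt3\pi)$. The error is $O(p)$, because the logarithm decays as $e^{-|4s-\ell|}$. We then use

$$
\int_{-\infty}^\infty e^{ikz}\ln\frac{\cosh z-\cos\beta_1}{\cosh z-\cos\beta_2}\,dz
=2\pi\,\frac{\cosh k(\pi-\beta_2)-\cosh k(\pi-\beta_1)}{k\sinh\pi k}, \tag{20}
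$$

valid for $0\le\beta_{1,2}\le2\pi$ and $|\operatorname{Im}k|<1$. At $k=5i/6$ this gives the singular part of $-\Sigma$ as

$$
4\sqrt3\,|p|^{5/6}\left[\cos\tfrac56(\pi-\beta_1)-\cos\tfrac56(\pi-\beta_2)\right].
$$

For $p>0$, $(\beta_1,\beta_2)=(2\pi/5,0)$ and the bracket equals $\sqrt3/2$. For $p<0$, $(\beta_1,\beta_2)=(3\pi/5,\pi)$ and it equals $-1/2$. ∎

On part of the line, both the restriction to uniform states and the choice of order of limits can be removed.

**Theorem 3.** *On the integrable line with $V^2\le1/3$, the closest product state of every ring with $L\ge4$ can be taken uniform. The GE density of the ring converges to $\mathcal E_{\rm u}$ as $L\to\infty$.*

The proof is in Appendix B. Equations (15)–(17) thus give the exact GE of an interacting Rydberg chain over a finite range of couplings. Uniform states cannot be optimal along the whole line, since deep in the ordered phase a period-three state has a larger overlap. We therefore treat the unrestricted GE at the transition by scaling theory.

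## IV. Scaling results

This section and the next rest on two standard assumptions.

1. Near the transition, the chain is a conformal field theory with velocity $v_s$, perturbed by its thermal field $\epsilon$ of dimension $x$. The uniform part of the density is $n_i\simeq\rho_c+C\epsilon$ with $C>0$. The field has unit normalization and is positive in the ordered phase.
2. The closest product state is periodic and varies continuously through the transition. It acts at long distances as a conformal boundary condition [8], whose free energy does not depend on the order of limits.

We take a critical ring whose length is a multiple of the ordering period, and write $N=\sum_in_i$. The optimal state $\Phi$ is stationary, so its variation does not contribute to $\mathcal E'=\partial_\delta\mathcal E$. Perturbation theory gives

$$
\phi_B'=\frac{2\pi}L\int_{-\infty}^\infty\langle N(\tau)N\rangle_c\,d\tau,\qquad
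\mathcal E'\ln2=-\frac2L\int_0^\infty\frac{\langle\Phi|e^{-\tau(H-E_0)}(N-\langle N\rangle)|\psi\rangle}{\langle\Phi|\psi\rangle}\,d\tau. \tag{21}
$$

The first integral involves the two-point function of $\epsilon$ on a cylinder, $|(L/\pi)\sinh(\pi z/L)|^{-2x}$, where $z$ is the complex separation. The second involves its one-point function on a half-cylinder, $A[(L/\pi)\sinh(2\pi v_s\tau/L)]^{-x}$. The universal number $A$ depends only on the boundary condition [16].

### A. Transition to the $Z_2$ ordered phase

Here $x=1$. The free boundary has a spin operator of dimension $1/2$. Its response to staggering the product state diverges, so it cannot maximize the overlap. The boundary is therefore fixed, with $A=1$. Both integrals in Eq. (21) are logarithmic:

$$
\phi_B'\simeq\frac{4\pi^2C^2}{v_s}\ln L,\qquad \mathcal E'\ln2\simeq-\frac C{v_s}\ln L. \tag{22}
$$

This confirms the form used in Ref. [6] at the $Z_2$ transition.

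### B. Transition to the $Z_3$ ordered phase

For $x<1$ the integrals converge at short distances. Mapping the cylinder to the plane, we need

$$
\int d^2w\,|w|^{x-2}|1-w|^{-2x}=B^2\sin\pi x,\qquad \int_0^\infty(2\sinh s)^{-x}ds=\frac B2,
$$

where $B=\Gamma(x/2)\Gamma(1-x)/\Gamma(1-x/2)$. The second integral also governs the first-order change of the boundary entropy [17]. We obtain

$$
\phi_B'\simeq\frac{2\pi C^2B^2\sin\pi x}{v_s}\Big(\frac L{2\pi}\Big)^{2-2x},\qquad
\mathcal E'\ln2\simeq-\frac{ACB}{v_s}\Big(\frac L{2\pi}\Big)^{1-x}. \tag{23}
$$

At the Potts point $x=4/5$, so

$$
\phi_B'\propto L^{2/5},\qquad |\mathcal E'|\propto L^{1/5}. \tag{24}
$$

These small powers sit on a constant background, and over a limited range of sizes they are hard to distinguish from a logarithm.

We next identify the boundary condition, using the classification of Ref. [18]. The mixed and "new" conditions have boundary operators of dimension below $1/2$ and are excluded as in the Ising case. This leaves the fixed and free conditions, for which

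$$
A_{\rm fixed}=-A_{\rm free}=\sqrt{2\cos(\pi/5)}. \tag{25}
$$

Equation (24) holds for both. They are distinguished by the sign of $\mathcal E'$, and the negative peak observed in Ref. [6] selects the fixed condition.

Uniform product states preserve the $Z_3$ symmetry and realize the free condition, so Eq. (18) gives the singular free energy of that boundary. Kramers–Wannier duality exchanges free and fixed boundaries and reverses the thermal coupling [18], which is linear in $p$. The singularity of the unrestricted GE is therefore Eq. (18) with $p\to-p$:

$$
(\mathcal E-\mathcal E_c)\ln2\simeq
\begin{cases}6\,|p|^{5/6},&\text{disordered side},\\[2pt] -2\sqrt3\,p^{5/6},&\text{ordered side}.\end{cases} \tag{26}
$$

Optimizing the angles of $\Phi$ affects only the regular part and subleading terms, because the leading amplitude is the same for all states that realize one boundary condition.

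For a scan at fixed $V=V_c$, the scaling field follows by equating $\partial_\delta(K|p|^{5/3})$ with the singular part of Eq. (9):

$$
p\simeq\mu(\delta-\delta_c),\qquad \mu=\frac{3\sqrt3}{2\cdot5^{11/4}}\approx0.0311. \tag{27}
$$

Equations (8), (9), (26) and (27) determine the leading singularities of both probes without a fit.

The exponents and the ratio $\sqrt3$ of the amplitudes in Eq. (26) are universal. They also apply at the Potts point of the chain with the full van der Waals interaction. Elsewhere on the $Z_3$ phase boundary a chiral perturbation is relevant [2], and our formulas hold only below its crossover length.

## V. A universal relation between GP and GE

The constant $C$ and the length cancel between the two expressions in Eq. (23), leaving $\phi_B'/[v_s(\mathcal E'\ln2)^2]\to2\pi A^{-2}\sin\pi x$. At the Potts point, Eq. (25) gives

$$
\lim_{L\to\infty}\frac{\phi_B'}{v_s\,(\mathcal E'\ln2)^2}=\pi\tan\frac\pi5. \tag{28}
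$$

This holds for either of the two admissible boundary conditions.

At the $Z_2$ transition, write $\phi_B'\simeq\kappa_\phi\ln L$ and $-\mathcal E'\simeq\kappa_{\mathcal E}\ln L$. Equation (22) gives

$$
\kappa_\phi=4\pi^2v_s\,(\kappa_{\mathcal E}\ln2)^2. \tag{29}
$$

These relations make the connection discussed in Refs. [5,6] quantitative. By Eq. (8), the GP is measured by counting Rydberg atoms. That count and the velocity then fix the magnitude of the GE divergence, with no need to measure an exponentially small overlap.

## VI. Conclusions

At the Potts point of the blockaded Rydberg chain, we have proved that the GP derivative grows as a power of the length. We have also calculated the uniform GE exactly in both phases, including its $5/6$ singularity, and proved that it equals the full GE for $V^2\le1/3$. Scaling theory then gives the singularity of the full GE and the relations (28) and (29).

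Some statements remain short of a lattice proof. The proven GP exponent in Eq. (12) is $1/5$, while the sharp value $2/5$ comes from field theory. The interchange of the limits in Eq. (15) is proved only for $V^2\le1/3$. Equation (26) depends on the assumptions of Sec. IV and on the observed sign of $\mathcal E'$. Proving it would require control of overlaps with period-three product states.

## Appendix A: Free energy of the strip

We prove Eqs. (6) and (19). Converting a functional equation into an integral equation is the method of Klümper and Pearce [19]. The additional step here is to prove the required absence of zeros, by positivity and a continuity argument in the spirit of Ref. [20].

### 1. Functional equation

Equation (5) is a product of face weights, each divided by $\omega_1$, with

$$
\omega_1=\frac{\vartheta(2\lambda+u)}{\vartheta_2},\quad
\omega_2=\frac{\vartheta(-u)}{\sqrt{\vartheta_1\vartheta_2}},\quad
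\omega_3=\frac{\vartheta(\lambda-u)}{\vartheta_1},\quad
\omega_4=\frac{\vartheta(2\lambda-u)}{\vartheta_2},\quad
\omega_5=\frac{\vartheta(\lambda+u)}{\vartheta_1}.
$$

An empty face has weight $\omega_1$. One or two particles on the rising diagonal give $\omega_2$ or $\omega_4$, and on the other diagonal they give $\omega_3$ or $\omega_5$. Up to a sign gauge, these are the weights of the $A_4$ height model, with heights 1 and 4 read as occupied.

Take $M$ rows whose parameters $u_j\in(-\lambda,0)$ occur in equal pairs. Let $D(v)$ consist of two columns of normalized faces, with arguments $u_j+v$ and $u_j-v$. It acts on column configurations whose two ends are occupied. Then

$$
\langle Z_2|\prod_jT(u_j)|Z_2\rangle=\operatorname{Tr}D(0)^{L/2}.
$$

The matrix $D(0)$ has positive entries. Let $d(v)$ be the eigenvalue of $D(v)$ on its Perron vector. The left side of Eq. (19) is $\frac12\ln d(0)$.

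The matrices $D(v)$ are the double-row transfer matrices of Ref. [13] with both boundary heights equal to 1. They commute and are even in $v$. They are also elliptic, with the period lattice $\Gamma$ of $g$. This lattice is generated by $\pi$ and $i\ell/2$ for $p>0$, and by $\pi$ and $\pi/2+i\ell/2$ for $p<0$. Put

$$
y(v)=\frac{d(v)}{\prod_jr(u_j+v)\,r(u_j-v)},\qquad \alpha(v)=\frac{g(2v)}{g(2v)-1}.
$$

The functional equation is

$$
y(v-\tfrac\lambda2)\,y(v+\tfrac\lambda2)=\alpha(v)+[1-\alpha(v)]\,y(v+\tfrac\pi2). \tag{A1}
$$

This is the identity $\mathbf t(u)\mathbf t(u+\lambda)=1+\mathbf t(u+3\lambda)$ derived from the fusion hierarchy of Ref. [13] and stated as Eq. (2.20) of Ref. [14]. The dictionary is $\mathbf t(\lambda/2+v)=-y(v)/g(2v)$.

Those papers take the $u_j$ equal, but the derivation is unchanged for unequal $u_j$. The faces moved by the Yang–Baxter equation, and all boundary identities, involve only $v$. A parameter $u_j$ enters only when two faces of row $j$, with arguments differing by $\lambda$, are fused. The resulting scalar factors belong to that row and are removed by its factor in the definition of $y$.

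### 2. Absence of zeros

Call $\operatorname{Re}v=0$ and $\operatorname{Re}v=\pi/2$ the central lines, and consider the strips of half-width $\lambda/2$ around them. Modulo periods, the closed strips are compact. The function $d$ is real on the real axis and on the central lines. Its poles, at $\pm v\equiv2\lambda+u_j$, lie outside the closed strips.

**Lemma.** *The function $d$ is positive on the central lines and has no zeros in the open strips.*

*Proof.* For $v$ on a central line, put $g_j=g(u_j-\lambda/2+v)$. By Eq. (4), Eq. (A1) becomes

$$
d(v-\tfrac\lambda2)\,d(v+\tfrac\lambda2)=\alpha\prod_j|1-1/g_j|^2+(1-\alpha)\,d(v+\tfrac\pi2)\prod_j|g_j|^{-2}. \tag{A2}
$$

On these lines $g(2v)$ is negative or infinite. Thus $0<\alpha\le1$, and $1-\alpha$ vanishes only at $2v\in\Gamma$, to second order. Each $g_j$ is finite and nonzero, and $g_j=1$ only if $u_j=-\lambda/2$ and $v\in\Gamma$.

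Replace every $u_j$ by $\zeta u_j$ with $0\le\zeta\le1$. We show that the set of $\zeta\in(0,1]$ for which the lemma holds is nonempty, closed and open.

*Nonempty.* At $\zeta=0$, $D(0)$ shifts a configuration by two sites and inserts $10$ at one end. It fixes the alternating configuration and is nilpotent on the others. The eigenvalue 1 is therefore simple, and $d(v)$ is the corresponding diagonal entry:

$$
d(v)=[t(v)t(-v)+r(v)r(-v)]^{M/2}=[1-1/g(v)]^M .
$$

The entire function $d(v)\prod_j\omega_1(\zeta u_j+v)\,\omega_1(\zeta u_j-v)$ is continuous in $\zeta$. At $\zeta=0$ it equals $[\vartheta(\lambda+v)\vartheta(\lambda-v)/\vartheta_1^2]^M$, which is positive on the central lines and has no zeros in the closed strips. The lemma therefore holds for small $\zeta>0$.

*Closed.* This follows from Hurwitz's theorem, since $d(0)>0$.

*Open.* Suppose the lemma holds at some $\zeta$. If no $\zeta u_j$ equals $-\lambda/2$, the right side of Eq. (A2) is strictly positive. Then $d$ has no zeros on the edges of the strips, and none can enter under a small change of $\zeta$.

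If some $\zeta u_j=-\lambda/2$, the right side vanishes only at $v\in\Gamma$, and exactly to second order. Modulo $\Gamma$, the only zeros on the edges are then simple zeros at $\pm\lambda/2$. They stay real for nearby $\zeta$. Setting $v=0$ in Eq. (A2) gives, for all $\zeta$,

$$
d(\lambda/2)=\prod_j\left[1-1/g(\zeta u_j-\lambda/2)\right].
$$

The sign is fixed by the value at $\zeta=0$ and analyticity in $\zeta$. The product is nonnegative because the $u_j$ are paired. If the simple zero moved into $(0,\lambda/2)$, then $d(0)>0$ would force $d(\lambda/2)<0$. Hence it does not enter the strip. ∎

### 3. Solution

Regard $\ln y$ as a pair of periodic functions of $s=\operatorname{Im}v$, one on each central line. Let $\mathsf P$ exchange the two lines and convolve with the Poisson kernel $[2\lambda\cosh(\pi s/\lambda)]^{-1}$. This operator preserves positivity and has norm $1/2$. The Fourier transform of its kernel is $1/c$, where $c=2\cosh(\lambda\omega/2)$.

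By the lemma, $y$ has poles but no zeros in the open strips. The Poisson–Jensen formula and Eq. (A1) give

$$
\ln y=\sum_jG_{u_j}+\mathsf P\ln[\alpha+(1-\alpha)y].
$$

Here $G_u\ge0$ is the Green potential of the zeros of $r(u+v)r(u-v)$ in the strips. Factoring $(1-\alpha)y$ out of the last logarithm and inverting $1-\mathsf P$, we find

$$
\ln y=\sum_j\chi_{u_j}-\mathsf N\ln[1-g(2v)]+\mathsf N\ln\Big[1+\frac{|g(2v)|}{y}\Big], \tag{A3}
$$

where $\chi_u=(1-\mathsf P)^{-1}G_u$ and $\mathsf N=\mathsf P(1-\mathsf P)^{-1}$. We evaluate the three terms in turn.

*Bulk term.* Two poles at height zero, each a distance $\Delta$ from the nearest edge, contribute $4\pi\sinh(\Delta\omega)/(\omega c)$ to the transform of $G_u$. The poles at $\pm v\equiv2\lambda-u$ lie in the strip around $\pi/2$, with $\Delta=\min(|u|,\lambda-|u|)$. If $|u|>\lambda/2$, the poles at $\pm v=\lambda+u$ lie in the strip around $0$, with $\Delta=|u|-\lambda/2$.

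The operator $(1-\mathsf P)^{-1}$ multiplies by $c^2/(c^2-1)$ on the same line and by $c/(c^2-1)$ between the lines. In both ranges of $u$, these poles therefore contribute $4\pi\sinh(|u|\omega)/[\omega(c^2-1)]$ to the transform of $\chi_u$ on $\operatorname{Re}v=0$. By Eq. (20), this is the transform of

$$
\ln\frac{\cosh(10s/3)-\cos(2\pi/3+\theta)}{\cosh(10s/3)-\cos(2\pi/3-\theta)}.
$$

When the two strips are exchanged, the same calculation replaces $2\pi/3$ by $\pi/3$. The periodic images of the poles lie at $s=n\ell/2$, with the strips exchanged when $p^n<0$. Summing over the images shows that $\ln r(u)+\frac12\chi_u(0)$ is the right side of Eq. (6). It also shows that $\chi_u$ is bounded below by a positive constant for $u$ in any compact subset of $[-\lambda,0)$.

*Surface term.* The function $g(2v)$ is the same on both lines. On such functions $\mathsf N$ multiplies the transform by $1/(c-1)$, which is the transform of $\mathcal K$. The second term of Eq. (A3) at $v=0$ is therefore $2\Sigma(p)$.

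*Remainder.* The last term of Eq. (A3) is nonnegative and the second is bounded. Hence $y\ge c_3e^{c_4M}$ on the central lines, with $c_3,c_4>0$. We insert this bound into the last term. Since $\ln[1+|g(2v)|]$ is locally integrable, dominated convergence shows that the term tends to zero as $M\to\infty$.

The bound is uniform as any of the $u_j$ tend to $-\lambda$, and $d(0)$ is continuous there. This proves Eq. (19) with $\kappa$ given by Eq. (6). Finally, a boundary changes the logarithm of a hard-core partition function by at most a constant times its length. Taking all $u_j$ equal therefore identifies this $\kappa$ with $\lim_L\Lambda^{1/L}$.

## Appendix B: Optimality of the uniform product state

We prove Theorem 3. The amplitude $\psi(\sigma)$ is proportional to $V^{\sum_i\sigma_i}$ times the hard-hexagon partition function of a half-cylinder with edge configuration $\sigma$. Adding a particle to $\sigma$ therefore multiplies $\psi$ by at most $V$.

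Since $\psi$ is positive, the optimal product state can be chosen with nonnegative amplitudes. As a function of the state of site $i$, the overlap is $W_0\cos\theta_i+W_1\sin\theta_i$ with $W_1\le VW_0$. At a maximum, $t_i=\tan\theta_i=W_1/W_0$ lies in $(0,V]$. The vector $(\ln t_i)$ is thus a fixed point of the map $\ln t_i\mapsto\ln(W_1/W_0)$ on the convex set $\ln t_j\le\ln V$.

The Jacobian of this map has zero diagonal, and its other entries are

$$
J_{ij}=\Pr(n_j=1\mid n_i=1)-\Pr(n_j=1\mid n_i=0).
$$

The probabilities refer to hard hexagons on the half-cylinder, with edge fugacities $Vt_j\le V^2$. It suffices to show that $\sum_j|J_{ij}|<1$ uniformly. The fixed point is then unique, and hence invariant under translations.

We use disagreement paths [21]. Draw two independent configurations, one with $n_i=1$ and one with $n_i=0$. Consider the connected cluster containing $i$ of sites where they differ. Exchanging the configurations outside this cluster preserves the joint measure, so $|J_{ij}|$ is at most the probability that the cluster contains $j$.

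A shortest path in the cluster turns by at most $60^\circ$ at each step, and its sites are occupied alternately in the two configurations. The conditional occupation probability of any site is at most $q=V^2/(1+V^2)\le1/4$. Hence $\sum_j|J_{ij}|$ is bounded by the total weight of such paths from $i$ back to the edge, with weight $q$ per step.

Let $w_H,w_U,w_D$ be the weights of the continuations that first descend one row, after a horizontal, upward or downward step. They are the least nonnegative solution of

$$
w_H=q(1+w_H+w_Uw_D),\qquad w_U=q(w_H+2w_Uw_D),\qquad w_D=q(2+w_H).
$$

At $q=1/4$, the triple $(2/5,1/7,3/5)$ is at least as large as its image under these equations, so it bounds the solution.

Let $S_H$ and $S_D$ be the weights of the continuations that end on the edge, after a horizontal or downward arrival there. They are the least nonnegative solution of $S_H=1+q(S_H+w_US_D)$ and $S_D=1+qS_H$. This gives $S_H\le7/5$ and $S_D\le27/20$. The first step has two horizontal and two upward choices, so

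$$
\sum_j|J_{ij}|\le2q\,(S_H+w_US_D)<\tfrac45 .
$$

It remains to interchange the limits in Eq. (15). The same path argument bounds the effect of a boundary at distance $n$ on an occupation probability by a constant times $(3q)^n$, uniformly in $L$. Scale all fugacities from zero to their actual values. Then $L^{-1}\ln\langle t|Q^m|t\rangle+\ln(1+t^2)$ is an integral of the summed row densities minus $2m$ times the bulk density. By the bound just given, it converges as $m\to\infty$ uniformly in $L$ and in $t\in[0,V]$. The two limits therefore commute. The functions involved are uniformly Lipschitz in $t$, so the limits also commute with the maximization. ∎
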